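\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\title{Log-space Algorithms for Paths and Matchings\\ in $k$-trees of Unbounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability, shortest paths and perfect matching are known to be in $\Log$ for graphs of constant tree-width. In this paper, we allow the width $k$ to grow with the input length $n$. We show that reachability in directed $k$-trees is in $\Log$ for $k=O(\log n)$. For arbitrary $k$, it can be decided in space $O(\log n\cdot\log(2+k/\log n))$.

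We also consider shortest paths, longest paths in acyclic graphs, and minimum weight perfect matchings, with weights in unary. We find these in space $O(k\log^{(c)}n+\log n)$, where $\log^{(c)}$ is the logarithm iterated any fixed number of times. Hence they are in log-space for $k=O(\log n/\log^{(c)}n)$.

All the algorithms are deterministic, and they apply to every graph that comes with a tree decomposition of width $k$. They share one set of registers and one seed among all levels of a divide-and-conquer procedure. For matchings, we prove an isolation lemma that uses polynomial weights and a sublinear number of random bits.
\end{abstract}

\section{Introduction}

Undirected reachability is in $\Log$ by Reingold's theorem \cite{Rei}. Directed reachability is $\NL$-complete, and Savitch's algorithm \cite{Sav} solves it in space $O(\log^2n)$. This gap has led to a search for large classes of directed graphs on which logarithmic space suffices.

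Jakoby and Tantau \cite{JT} obtained log-space algorithms for path problems in series-parallel graphs. Das, Datta and Nimbhorkar \cite{DDN} treated $k$-trees for constant $k$. They proved $\Log$-completeness of reachability, of shortest and longest paths in the acyclic case, and of perfect matching. Their algorithms also work on a given tree decomposition of constant width. Elberfeld, Jakoby and Tantau \cite{EJT} then showed how to find such a decomposition in log-space, and extended the upper bounds to all problems definable in monadic second-order logic. Balaji and Datta \cite{BD} added the determinant.

These results need $k$ to be constant. For growing $k$, Jain and Tewari \cite{JaT} decide reachability in polynomial time and space $O(k\log n)$. At $k=\log n$ this is the same space as Savitch's algorithm. A layered acyclic graph of width $O(\log n)$ is easy, since one can store the reachable part of a layer (see \cite{CW}, which goes further for regular branching programs). In a tree decomposition, however, a path can cross a bag many times in both directions, and even one table of reachabilities within a bag has $k^2$ bits.

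By a \emph{graph of width $k$} we mean either a $k$-tree, or an arbitrary graph given together with a tree decomposition of width $k$. Throughout, $n$ is the input length and $k$ is not fixed. Our first result is the following:

\begin{theorem}\label{thm:reach}
Reachability in directed graphs of width $k$ can be decided in space
\[
O\bigl(\log n\cdot\log(2+k/\log n)\bigr).
\]
In particular, reachability in directed $k$-trees with $k=O(\log n)$ is $\Log$-complete.
\end{theorem}

The bound is never worse than $O(k+\log n)$, and it is $o(\log^2n)$ whenever $k=n^{o(1)}$.

For perfect matching in unrestricted graphs, polylogarithmic space follows from the quasi-$\NC$ algorithms of \cite{FGT,ST}, and the bipartite case was recently placed in $\NC$ \cite{CGGRT}. These algorithms do not give logarithmic space. Our second result does so for almost logarithmic width. We write $\log^{(c)}n$ for the $c$-fold iterated logarithm, taken to be at least $1$.

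\begin{theorem}\label{thm:main}
Fix an integer $c\ge1$. In graphs of width $k$ with integer edge weights in unary, the following can be done in space $O(k\log^{(c)}n+\log n)$:
\begin{enumerate}
\item Finding a shortest path between two vertices of a directed graph without negative cycles, and a longest path between two vertices of a directed acyclic graph.
\item Deciding whether there is a perfect matching, and finding one of minimum weight.
\end{enumerate}
In particular, the corresponding decision problems are $\Log$-complete for $k$-trees with $k=O(\log n/\log^{(c)}n)$.
\end{theorem}

We express walks by a formula of depth $O(\log n)$ over matrices of dimension $O(k)$, and evaluate it without storing any matrix. The evaluation uses the register programs of Ben-Or and Cleve \cite{BC}. All levels of the recursion share the registers, as in catalytic computation \cite{BCKLS,CM}; vector registers are used for connectivity in this way in \cite{Ede,CDKMR}. The difficulty is to spend only a few bits per coordinate. For reachability we do this by a random simulation over $\F_2$, with one seed reused at all levels in the spirit of Saks and Zhou \cite{SZ}. For determinants we adapt Jung's repeated reduction to smaller moduli \cite{Jung}. For matchings we also need to isolate on $N$ marked edges of an arbitrarily large graph, with weights $N^{O(1)}$ and only $O(N^{3/4})$ random bits. This builds on the cycle counting of \cite{FGT,ST} and on the isolation lemmas of \cite{MVV,CRS,KS}.

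Two limitations should be stated. First, as in \cite{DDN}, a graph that is not a $k$-tree must be given with a decomposition. Second, we have not been able to remove the factor $\log^{(c)}n$ from Theorem~\ref{thm:main}. At $k=\Theta(\log n)$ it gives space $O(\log n\cdot\log^{(c)}n)$, which falls just short of $\Log$.

Section~\ref{sec:prel} collects the tools. Section~\ref{sec:reach} proves Theorem~\ref{thm:reach}. Section~\ref{sec:path} reduces the path problems to matching, and Section~\ref{sec:mat} gives the matching algorithm.

\section{Preliminaries}\label{sec:prel}

Directions of edges are ignored in the following definitions, and $k\ge1$.

\begin{definition}
A \emph{$k$-tree} is obtained from a $k$-clique by repeatedly adding a vertex whose neighborhood is an existing $k$-clique. A \emph{tree decomposition} of $G=(V,E)$ is a tree with a \emph{bag} $X_x\subseteq V$ at each node $x$, such that every edge lies in a bag and the bags containing any one vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one.
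\end{definition}

We freely compose a constant number of space-bounded transducers; their space bounds add. For fixed $k$, a log-space decomposition of $k$-trees is given in \cite{KK}. We need a bound independent of $k$.

\begin{lemma}\label{lem:dec}
For a graph of width $k$, a tree decomposition with the following properties can be computed in space $O(\log n)$. The tree is a complete binary tree of depth $O(\log n)$. The root bag is empty, and all bags have size at most $b=O(k)$. The edges of $G$ are assigned to distinct leaves, each edge to a leaf whose bag contains it.
\end{lemma}

\begin{proof}
First let $G$ be a $k$-tree. If it is complete, one bag suffices. Otherwise, its construction yields a tree decomposition into at least two maximal cliques, in which adjacent cliques $C,C'$ have size $k+1$ and share $k$ vertices. The set $C\cap C'$ separates $u\in C\setminus C'$ from $u'\in C'\setminus C$. So $C$ consists of $u$ and the common neighbors of $u$ and $u'$. Thus maximal cliques can be named by pairs of vertices and listed in log-space. Give each pair of maximal cliques the size of their intersection as weight. Every maximum weight spanning tree is then a tree decomposition \cite{BP}. After ties are broken, a pair is in this tree exactly when its ends are not connected by heavier pairs, which is tested by \cite{Rei}.

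In either case we now have a decomposition of width at most $k$, with tree $T$. For graphs of constant tree-width, \cite{EJT} computes in log-space a binary decomposition of constant width and logarithmic depth. Apply this to $T$ itself, and replace every node of $T$ in a new bag by the contents of its old bag. The result is a decomposition of $G$, because the new bags that meet a given subtree of $T$ form a subtree.

Above each node, insert a copy of it. Below the copy, hang a balanced tree of further copies, with one leaf for each edge that is first covered by this node. Finally, pad with copies and empty bags to get a complete tree with an empty root bag.
\end{proof}

A \emph{matrix formula} of dimension $b$ is a binary tree whose leaves hold $b\times b$ matrices over a semiring and whose gates are matrix sums and ordered matrix products. The following is the simulation of \cite{BC}, applied to vectors.

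\begin{lemma}\label{lem:bc}
Suppose we have three $b$-bit registers with arbitrary contents. An entry of a matrix formula over $\F_2$ of dimension $b$ and depth $h$ can be computed with $O(h+\log b)$ further bits, leaving the registers as they were. The formula is accessed through a subroutine, which may itself use the registers provided that it restores them.
\end{lemma}

\begin{proof}
View the registers as row vectors $r_1,r_2,r_3$. For a gate $g$ and $i\ne j$, we implement $r_j\gets r_j+r_ig$ so that the other registers are unchanged. At a leaf, loop over the entries. At a sum, make two recursive calls. At a product $g=g_1g_2$, let $l$ be the third index and perform
\[
r_j\gets r_j+r_lg_2,\qquad r_l\gets r_l+r_ig_1,\qquad
r_j\gets r_j+r_lg_2,\qquad r_l\gets r_l+r_ig_1.
\]
Each level of recursion stores $O(1)$ bits. To find $g[u,v]$, perform $r_2\gets r_2+r_1g$ once with $r_1$ as it is, and once with its $u$th bit temporarily flipped. This adds row $u$ of $g$ to $r_2$. Note the change in $r_2[v]$, and repeat to restore $r_2$.
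\end{proof}

We also use the hitting property of walks on explicit constant-degree expanders.

\begin{lemma}[\cite{AKS}, see \cite{HLW}]\label{lem:hit}
There is a map, computable in space $O(\ell)$, from strings $\rho$ of a fixed length $O(\ell)$ to lists of $O(\ell)$ strings in $\{0,1\}^\ell$, with the following property. Each subset of $\{0,1\}^\ell$ of density at least $1/8$ is missed by the list for at most a $2^{-\ell}$ fraction of the strings $\rho$.
\end{lemma}

The field $\F=\F_{2^m}$ can be constructed by exhaustive search in space $O(m)$. If $j$ and the degree of $f\in\F[z]$ are less than $|\F|-1$, then the coefficient of $z^j$ in $f$ is
\begin{equation}\label{eq:interp}
\sum_{\beta\in\F\setminus\{0\}}\beta^{-j}f(\beta).
\end{equation}

\section{Reachability}\label{sec:reach}

We first write reachability as a matrix formula, and then evaluate the formula in small space.

\subsection{A Formula for Walks}

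Take the decomposition of Lemma~\ref{lem:dec}. Let $Z_x$ be the set of vertices whose topmost bag is at $x$, and let $V_x$ be the union of these sets over the subtree rooted at $x$. The sets $Z_x$ partition $V$ and have size at most $b$. If $x_1,x_2$ are the children of $x$, then no edge joins $V_{x_1}$ and $V_{x_2}$.

Let $A$ be a $V\times V$ matrix \emph{supported on $G$}, meaning that $A[u,v]\ne0$ only if $u,v$ are equal or adjacent. Let $I_x$ be the diagonal $0/1$ matrix with ones on $Z_x$. With $x'$ ranging over the children of $x$, define
\begin{align*}
P_{x,i}&=A+\sum_{x'}R_{x',i},&
R_{x,i}&=\sum_{x'}R_{x',i}+P_{x,i}\,Q_{x,i}\,P_{x,i},\\
Q_{x,0}&=I_x,&
Q_{x,i}&=Q_{x,i-1}\,(I_x+P_{x,i})\,Q_{x,i-1}\quad(i\ge1).
\end{align*}
Here $2^i$ plays the role of a bound on the length of a walk. The recursion either descends in the tree or halves this bound, an idea related to the universal sequences used in \cite{JaT}. Put $W=I+A+R_{\mathrm{root},i}$ for the least $i$ with $2^i>n$.

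\begin{lemma}\label{lem:walk}
Each block $W[Z_p,Z_q]$, padded with zeros, has a log-space computable matrix formula of dimension $b$ and depth $O(\log n)$. Its leaves are blocks of $A$ and $0/1$ matrices. Moreover:
\begin{enumerate}
\item If $A$ is the adjacency matrix over the Boolean semiring, then $W$ is the reachability matrix.
\item If $A=zB$, with $B$ over a field of characteristic $2$, then $W\equiv(I-zB)^{-1}\pmod{z^{n+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Q_{x,i}$ vanishes outside $Z_x\times Z_x$. Hence each block on a left-hand side is a constant-size formula in blocks on the right-hand side. Within three such expansions, the height of $x$ or the index $i$ decreases. This gives the depth. To find the gate at a given address, follow the recurrences, remembering only the current matrix and block.

Regard nonzero diagonal entries as loops, and consider three classes of walks. Class $\mathcal P_x$ has the walks of length at least $1$ with all inner vertices in $V_x\setminus Z_x$. Class $\mathcal R_x$ has those of length at least $2$ with all inner vertices in $V_x$. Class $\mathcal Q_x$ has the walks within $V_x$, possibly of length $0$, with both ends in $Z_x$. These walks decompose uniquely as follows.
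\begin{itemize}
\item A walk in $\mathcal P_x$ is a single edge or belongs to exactly one $\mathcal R_{x'}$.
\item A walk in $\mathcal Q_x$ splits, at its visits to $Z_x$, into walks in $\mathcal P_x$.
\item A walk in $\mathcal R_x$ belongs to exactly one $\mathcal R_{x'}$, or else it splits at its first and last inner visits to $Z_x$ into walks in $\mathcal P_x$, $\mathcal Q_x$ and $\mathcal P_x$.
\end{itemize}

For Part 1, every entry equal to $1$ is clearly witnessed by a walk. Conversely, we show by induction that $P_{x,i},Q_{x,i},R_{x,i}$ record all walks of length less than $2^i$ in their classes. Only $Q_{x,i}$ needs an argument. Given a walk of length $l$ with $1\le l<2^i$, take its piece in $\mathcal P_x$ that contains edge number $\lceil l/2\rceil$. The parts before and after this piece are in $\mathcal Q_x$ and have length less than $2^{i-1}$, as required.

For Part 2, let $P_x,Q_x,R_x$ be the matrices of power series that sum the weights of all walks in the three classes. We show by induction that they agree with $P_{x,i},Q_{x,i},R_{x,i}$ modulo $z^{2^i}$. Again only $Q_{x,i}$ needs an argument, and $i=0$ is clear. On $Z_x\times Z_x$, the matrix $Q_x$ is the inverse of $C=I_x+I_xP_xI_x$, as the characteristic is $2$. Write $Q_{x,i-1}=Q_x+\Delta$ with $\Delta\equiv0\pmod{z^{2^{i-1}}}$. Then
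\[
Q_{x,i}\equiv(Q_x+\Delta)\,C\,(Q_x+\Delta)=Q_x+2\Delta+\Delta C\Delta\equiv Q_x\pmod{z^{2^i}}.
\]
Finally, $I+A+R_{\mathrm{root}}$ sums all walks, so it equals $(I-zB)^{-1}$.
\end{proof}

\subsection{Evaluating Boolean Matrix Formulas}

\begin{lemma}\label{lem:bool}
A Boolean matrix formula of depth $O(\log n)$ and dimension $b\le n^{O(1)}$ can be evaluated in space $O(b+\log n)$.
\end{lemma}

\begin{proof}
Pad the matrices so that $b\ge\max(2,\log n)$. Put $\tau=\lceil(\log b)/14\rceil$. Cut the formula into \emph{pieces} at the depths divisible by $\tau$. An input of a piece is a leaf or the root of a lower piece.

\medskip\noindent\textbf{Simulating one piece:}
With $O(\log b)$ random bits we can generate $D\in\F_2^{128b}$ such that $\Pr[\langle D,y\rangle=1]\ge1/4$ for every $y\ne0$. Indeed, following \cite{AGHP}, take the least $m$ with $2^m\ge256b$, choose $\alpha\in\F_{2^m}$ and $\gamma\in\F_2^m$, and let the $j$th bit of $D$ be $\langle\alpha^j,\gamma\rangle$. The element $\sum_jy_j\alpha^j$ is nonzero with probability at least $1/2$, which gives the bound. We read $D$ as $128$ diagonal matrices $D_1,\dots,D_{128}$.

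For each gate $g$ of the piece we define a random formula $\hat g$ over $\F_2$. An input is kept as the same $0/1$ matrix. Otherwise, put
\[
\hat g=\sum_{i=1}^{64}\hat g_1^{(i)}D_i\,\hat g_2^{(i)}\quad\text{if }g=g_1g_2,
\qquad
\hat g=\sum_{i=1}^{64}\bigl(\hat g_1^{(i)}D_i+\hat g_2^{(i)}D_{64+i}\bigr)\quad\text{if }g=g_1\vee g_2.
\]
The vector $D$ and all the copies $\hat g_1^{(i)},\hat g_2^{(i)}$ use independent random bits.

If $g[u,v]=0$, then $\hat g[u,v]=0$ always. This remains true if some ones in the inputs are changed to zeros. If $g[u,v]=1$, we claim that $\hat g[u,v]=1$ with probability at least $1/8$. The entry has the form $\langle D,y\rangle$, where $y$ is determined by the copies. By induction, each of the $64$ indices $i$ independently contributes a nonzero coordinate to $y$ with probability at least $1/64$. So $y\ne0$ with probability at least $1-(63/64)^{64}>1/2$, and the claim follows.

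At the root of the piece, $\hat g$ has depth $O(\tau)=O(\log b)$, and its seed has $O(128^\tau\log b)=O(b)$ bits.

\medskip\noindent\textbf{The Algorithm:}
Choose $\ell=O(b)$ at least the seed length, and such that $2^\ell$ exceeds the number of triples consisting of a piece and two indices. Fix a string $\rho$ as in Lemma~\ref{lem:hit}. The procedure $\mathrm{Entry}(g,u,v)$, for the root $g$ of a piece, runs through the seeds in the list of $\rho$. For each seed it computes $\hat g[u,v]$ by Lemma~\ref{lem:bc}, calling $\mathrm{Entry}$ whenever it needs an entry of a lower piece. It returns the OR of the results. All calls share the same three registers, which is allowed because each call restores them. The algorithm tries every $\rho$, and answers $1$ if the top call ever returns $1$.

No call returns $1$ for an entry whose true value is $0$. Now consider an entry whose true value is $1$, and the seeds that detect it when its piece is given the \emph{true} inputs. This set has density at least $1/8$ and does not depend on $\rho$. By a union bound, some $\rho$ hits all these sets. For that $\rho$, induction from the lowest pieces shows that every call returns the true value.

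\medskip\noindent\textbf{Space:}
The registers and $\rho$ take $O(b)$ bits. A suspended call stores $u$, $v$, the position of its seed in the list, and the $O(\log b)$ bits of Lemma~\ref{lem:bc}. This is $O(\log b)$ bits in all, and these records together determine the current piece. There are $O(1+\log n/\log b)$ suspended calls. Seeds, gates and entries of the $D_i$ are recomputed when needed in a common scratch area of $O(b)$ bits, which holds nothing during a recursive call. The total is $O(b+\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Take the formula of Lemma~\ref{lem:walk}. Split each matrix into $r^2$ blocks of dimension $\lceil\log n\rceil$, where $r=O(1+k/\log n)$. A block of a product is a sum of $r$ products of blocks. So each block of the result has a formula of dimension $\lceil\log n\rceil$ and depth at most $h=\Theta(\log n\cdot\log(2r))$, which can be generated in space $O(h)$. Apply Lemma~\ref{lem:bool} with $2^h$ in place of $n$.
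\end{proof}

\paragraph{Hardness for $\Log$:}
The problems in Theorems~\ref{thm:reach} and~\ref{thm:main} are already $\Log$-hard for $k$-trees with constant $k$ \cite{DDN}. This gives the completeness statements in both theorems.

\section{Shortest and Longest Paths}\label{sec:path}

Part 1 of Theorem~\ref{thm:main} follows from Part 2 by a standard reduction. Let $s\ne t$ be vertices of a directed graph without negative cycles, and discard any loops. Replace each vertex $v$ by two vertices $v^-,v^+$, joined by an edge of weight $0$. Replace each arc $(u,v)$ by an edge $u^+v^-$ of the same weight. Delete $s^-$ and $t^+$. Doubling each bag gives a decomposition of width $O(k)$.

A perfect matching of the new graph corresponds to an $s$ to $t$ path together with some cycles, all vertex-disjoint, of the same total weight. No cycle is negative, so the path in a minimum weight perfect matching is a shortest path. It can be traced from $s$ in log-space. For a longest path in an acyclic graph, negate the weights.

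\section{Perfect Matching}\label{sec:mat}

We first compute determinants of matrices supported on $G$. We then prove an isolation lemma and use it to substitute into the Tutte matrix.

\subsection{Determinants}

\begin{lemma}\label{lem:field}
Fix $c$. A matrix formula of depth $O(\log n)$ and dimension $b\le n^{O(1)}$ over $\F_{2^m}$, where $m=O(\log n)$, can be evaluated in space $O(b\log^{(c)}n+\log n)$.
\end{lemma}

\begin{proof}
Let $m\ge2$ and $\F_{2^m}=\F_2(\alpha)$. Write the value of a gate as $g=\sum_{i<m}\alpha^ig^{[i]}$, with matrices $g^{[i]}$ over $\F_2$. We construct formulas for the $g^{[i]}$ over the smallest field $\F'$ of characteristic $2$ with $|\F'|>2m^2$.

Cut the formula into pieces of depth $\lceil\log m\rceil$. A piece computes $g=\phi(g_1,\dots,g_r)$ with $r<2m$. Replace each input $g_l$ by $\sum_jz^jg_l^{[j]}$. The piece then computes a matrix of polynomials over $\F_2$, of degree less than $2m^2$, whose value at $\alpha$ is $g$. For such a polynomial $f$, the $i$th coordinate of $f(\alpha)$ is an $\F_2$-linear combination of its coefficients. By \eqref{eq:interp} we can therefore compute constants $\lambda_{i,\beta}\in\F'$ with
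\[
g^{[i]}=\sum_{\beta\in\F'\setminus\{0\}}\lambda_{i,\beta}\;
\phi\Bigl(\sum_j\beta^jg_1^{[j]},\dots,\sum_j\beta^jg_r^{[j]}\Bigr).
\]
The right-hand side has depth $O(\log m)$. Substituting these identities into one another gives, in log-space, formulas over $\F'$ of dimension $b$ and depth $O(\log n)$.

Thus $m$ has been replaced by $O(\log m)$. After $c-1$ such steps, $m=O(\log^{(c)}n)$. Now replace each field element by the $m\times m$ matrix over $\F_2$ of multiplication by it, and apply Lemma~\ref{lem:bc} in dimension $bm$.
\end{proof}

This is the only source of the factor $\log^{(c)}n$. Each step increases the depth, so we can afford only constantly many. The same effect causes the factor $\log^*n$ in Jung's simulation of arithmetic circuits by Boolean circuits \cite{Jung}.

\begin{lemma}\label{lem:det}
Let $G$ have width $k$, and let $\F$ be a field of characteristic $2$ whose size is a sufficiently large polynomial in $n$. The determinant of a matrix $B$ over $\F$ supported on $G$ can be computed in space $O(k\log^{(c)}n+\log n)$.
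\end{lemma}

\begin{proof}
We use Chistov's method \cite{Chi}. Let $B_j$ be $B$ with all rows and columns after the $j$th set to zero. By Cramer's rule,
\[
(I-zB_j)^{-1}[j,j]=\det(I-zB_{j-1})/\det(I-zB_j).
\]
Lemma~\ref{lem:walk} gives a polynomial $f_j$ that agrees with this series modulo $z^{n+1}$. Its degree is at most the size of its formula, which is $n^{O(1)}$. The product of the series telescopes, so
\[
\det(I-zB)\equiv\sum_{i=0}^{n}\Bigl(1-\prod_{j=1}^{|V|}f_j\Bigr)^i\pmod{z^{n+1}}.
\]
The right-hand side has degree $n^{O(1)}$, and Lemma~\ref{lem:field} evaluates it at any point of $\F$. By \eqref{eq:interp} we obtain its coefficient of $z^{|V|}$, which is $\det B$.
\end{proof}

The \emph{Tutte matrix} of a graph, in characteristic $2$, has a variable $x_e$ in both positions of each edge $e$ and zeros elsewhere. Its determinant is $\sum_M\prod_{e\in M}x_e^2$, summed over the perfect matchings, because every other permutation cancels with its inverse or contributes zero.

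\subsection{Isolation on Marked Edges}

In this subsection, $H$ is any graph with integer edge weights that has a perfect matching. It has $N$ pairwise disjoint \emph{marked} edges, and it may be arbitrarily large compared with $N$. We identify edge sets with their indicator vectors. Let $\pi$ restrict a vector to the marked edges. We call $\pi(M)\in\{0,1\}^N$ the \emph{pattern} of $M$.

Let $\cM$ be the set of minimum weight perfect matchings, $E'$ their union, and $\Lambda$ the real span of their differences. Write $\delta(S)$ for the set of edges leaving $S$, and $y(\delta(S))$ for the sum of a vector $y$ over these edges. We use the standard description of a face of the perfect matching polytope (\cite{Edm} with uncrossing; see \cite[Section 2]{ST}). There is a laminar family $\cL$ of odd vertex sets, containing all singletons, such that every $M\in\cM$ has exactly one edge in $\delta(S)$ for each $S\in\cL$, and
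\begin{equation}\label{eq:face}
\Lambda=\{y\in\mathbb R^{E'}: y(\delta(S))=0\text{ for all }S\in\cL\}.
\end{equation}

\begin{definition}
$\cM$ is \emph{$d$-separated} if, for every $y\in\Lambda$, the vector $\pi(y)$ is zero or has more than $d$ nonzero coordinates.
\end{definition}

We show that a separated family has few patterns. The first step is that a few edges force each pattern.

\begin{lemma}\label{lem:force}
Let $\cM$ be $d$-separated, with $20\le d\le N$. Every $M\in\cM$ has a subset $J$ of size $O((N/d)^2\log N)$ such that all members of $\cM$ containing $J$ have pattern $\pi(M)$.
\end{lemma}

\begin{proof}
Put a token on one end of each marked edge. Call a member of $\cL\cup\{V(H)\}$ \emph{light} if it has at most $d/20$ tokens, and \emph{heavy} otherwise. Singletons are light and $V(H)$ is heavy. The maximal light sets, called \emph{atoms}, partition the vertices. An atom and its tokens are \emph{owned} by the smallest heavy set containing it.

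\medskip\noindent\textbf{1. Dividing into cells:}
Under inclusion, the heavy sets form a rooted tree with at most $20N/d$ leaves. Partition it into that many downward paths. Cut each path greedily into intervals, each of which is a single set or owns at most $d$ tokens. Two consecutive intervals of a path together own more than $d$ tokens, so there are $O(N/d)$ intervals. The \emph{cell} of an interval is the union of the atoms it owns. It equals the largest set of the interval minus the largest sets of the intervals directly below it.

Let $J_0$ consist of the $O(N/d)$ edges of $M$ that leave these largest sets. Consider any $M'\in\cM$ containing $J_0$. No edge of $M\triangle M'$ leaves one of these sets, so each cycle $C$ of $M\triangle M'$ lies in one cell. Also $M\triangle C\in\cM$: switching a single cycle cannot lower the weight, and switching all of them leaves it unchanged. Hence $y_C=(M\triangle C)-M$ belongs to $\Lambda$.

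Suppose that $C$ has a marked edge. Then it has more than $d$ of them, and so more than $d$ tokens. Its cell is therefore owned by a single heavy set, and no edge of $C$ leaves any heavy set. Further, $C$ is not contained in an atom. Both $M$ and $M\triangle C$ have exactly one edge leaving each atom. So $C$ crosses the boundary of each atom it meets exactly twice, once by an edge of $M$.

\medskip\noindent\textbf{2. Counting the remaining patterns:}
A \emph{checkpoint} is an edge of $M$ that leaves an atom containing a token. There are at most $N$ checkpoints. Deleting all checkpoints from a cycle $C$ as above leaves paths on which only the first and last atoms can have tokens. Each such path has at most $d/10$ tokens. Merge consecutive paths greedily, restoring the checkpoints between them, into \emph{segments} with at most $d/2$ tokens. All segments of $C$ but one have more than $2d/5$ tokens. Over all cycles of $M\triangle M'$ with a marked edge, there are thus $O(N/d)$ segments.

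Let $P$ be a segment with ends $u,v$, and let $y_P$ be the restriction of $y_C$ to the edges of $P$. For $S\in\cL$ we have
\[
y_P(\delta(S))=\begin{cases}0&\text{if $S$ is heavy,}\\ |S\cap\{u,v\}|&\text{if $S$ is light.}\end{cases}
\]
The first case holds because no edge of $C$ leaves $S$. In the second case, $S$ lies in an atom. If $P$ avoids this atom, both sides are zero. Otherwise $P$ contains every edge of $C$ that meets the atom, apart from the deleted checkpoints at $u$ and $v$. These have value $-1$ in $y_C$ and join different atoms, so the formula follows from $y_C(\delta(S))=0$.

Now let $P,P'$ be segments with the same ends, possibly arising from different matchings $M'$. By \eqref{eq:face}, $y_P-y_{P'}\in\Lambda$. It has at most $d$ nonzero marked coordinates, so $\pi(y_P)=\pi(y_{P'})$. The deleted checkpoints are just the edges of $M$ at the ends of the segments. Hence $\pi(M')$ is determined by the $O(N/d)$ pairs of ends, and each end is one of at most $2N$ vertices. The members of $\cM$ containing $J_0$ therefore have $N^{O(N/d)}$ patterns.

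\medskip\noindent\textbf{3. Forcing one pattern:}
Each of these patterns, other than $\pi(M)$, differs from $\pi(M)$ in more than $d$ coordinates. So in any collection of them, some coordinate distinguishes at least a $d/N$ fraction from $\pi(M)$. Choosing greedily, $O((N/d)^2\log N)$ marked edges distinguish them all. For each chosen edge $e$, add to $J_0$ the edge of $M$ at one end of $e$. A matching containing that edge agrees with $M$ on $e$. The resulting set is $J$.
\end{proof}

Counting the possible sets $J$ would give a bound that depends on the size of $H$. We avoid this by a dimension argument, in the style of representative sets \cite{Wah}.

\begin{lemma}\label{lem:count}
If $\cM$ is $d$-separated, with $20\le d\le N$, then $\log|\pi(\cM)|=O((N/d)^2\log^2N)$.
\end{lemma}

\begin{proof}
For each pattern $\sigma$, take a set $J$ from Lemma~\ref{lem:force}, and let $U$ be the set of vertices it covers. All these sets $U$ have size at most some $r=O((N/d)^2\log N)$. The minimum weight perfect matchings of $H-U$ are the sets $M'\setminus J$ with $J\subseteq M'\in\cM$. They all have the same pattern $\sigma'$, obtained from $\sigma$ by removing at most $r$ edges. Each $\sigma'$ arises from at most $(N+1)^r$ patterns $\sigma$. It suffices to show that there are at most $(4N^2+1)^r$ different $\sigma'$. Keep one set $U$ for each of them.

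Let $T$ be the Tutte matrix of $H$, and let $f_U$ be the Tutte determinant of $H-U$. Obtain $T_0$ from $T$ by replacing the marked variables by fresh ones. Let $\mathbb K$ be the field of rational functions over $\F_2$ in the unmarked and fresh variables. Both $T$ and $T_0$ are invertible. With $\Delta=T-T_0$, we have
\[
T^{-1}=T_0^{-1}-T_0^{-1}\bigl(\Delta-\Delta T^{-1}\Delta\bigr)T_0^{-1}.
\]
The matrix in parentheses vanishes outside $2N$ rows and $2N$ columns. So $1$ and all entries of $T^{-1}$ lie in a $\mathbb K$-vector space of dimension at most $4N^2+1$. By Jacobi's identity, $f_U=\det T\cdot\det(T^{-1}[U,U])$. Hence all the $f_U$ lie in a $\mathbb K$-vector space of dimension at most $(4N^2+1)^r$.

It remains to see that the chosen $f_U$ are linearly independent. Suppose $\sum_Ua_Uf_U=0$ nontrivially. After clearing denominators, the $a_U$ are polynomials without marked variables. Grade polynomials by giving $x_e$ the weight of $e$ and the fresh variables weight $0$. If $a_U\ne0$, then the lowest part of $a_Uf_U$ is $\prod_{e\in\sigma'}x_e^2$ times a nonzero polynomial without marked variables. The patterns $\sigma'$ are distinct, so these parts cannot cancel, a contradiction.
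\end{proof}

\begin{lemma}\label{lem:iso}
For all sufficiently large $N$, there is a map from seeds of $O(N^{3/4})$ bits to vectors $w\in\{0,\dots,N^{O(1)}\}^N$, computable in space $O(N^{3/4})$, with the following property. For every $H$, with probability at least $1/2$, exactly one $\sigma\in\pi(\cM)$ minimizes $w\cdot\sigma$.
\end{lemma}

\begin{proof}
We use the following argument of Klivans and Spielman \cite{KS} twice. Let $\Gamma$ be an $r\times N$ matrix with $r\le N$ and entries in $\{0,\dots,2N\}$. Let $\theta$ be a uniform row vector in $\{1,\dots,L\}^r$, where $L$ is a power of $2$ with $16N^3\le L<32N^3$. Then for any nonempty subset of $\{0,1\}^N$, with probability at least $7/8$, all its elements $\sigma$ minimizing $\theta\Gamma\sigma$ have the same image $\Gamma\sigma$. Indeed, as a function of $\theta_i$ alone, the minimum is concave and piecewise linear with slopes in $\{0,\dots,2N^2\}$. Two minimizers can differ in coordinate $i$ of the image only at one of its at most $2N^2$ breakpoints. So the failure probability is at most $2N^2r/L\le1/8$.

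\medskip\noindent\textbf{Round 1:}
Let $d=\lceil N^{2/3}\rceil$, and let $p$ be a prime with $N<p\le2N$. Put $\Gamma_1[i,j]=j^i\bmod p$ for $0\le i<d$ and $1\le j\le N$. Any $d$ columns are independent modulo $p$, and hence over $\mathbb R$. Let $w_1=\theta_1\Gamma_1$ with $\theta_1$ random, and let $\cM_1$ consist of the $M\in\cM$ minimizing $w_1\cdot\pi(M)$. This is again the set of minimum weight perfect matchings of $H$, for a large multiple of the old weights plus $w_1$.

With probability at least $7/8$, all patterns of $\cM_1$ have the same image under $\Gamma_1$. Then the span of their differences lies in the kernel of $\Gamma_1$, so $\cM_1$ is $d$-separated. By Lemma~\ref{lem:count}, it has at most $Z=2^{O(N^{2/3}\log^2N)}$ patterns, where $Z$ depends only on $N$.

\medskip\noindent\textbf{Round 2:}
Take the least $r$ with $2^r\ge8NZ^2$, and a random $\alpha\in\F_{2^r}$. Let column $j$ of $\Gamma_2$ be the bit vector of $\alpha^j$. If two distinct patterns have the same image under $\Gamma_2$, then reducing modulo $2$ shows that $\alpha$ is a root of a nonzero polynomial of degree at most $N$ determined by the pair. So $\Gamma_2$ is injective on $\pi(\cM_1)$ with probability at least $7/8$. In that case $w_2=\theta_2\Gamma_2$, with $\theta_2$ random, has a unique minimizer on $\pi(\cM_1)$ with probability at least $7/8$.

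Output $w=N^6w_1+w_2$. Since $w_2\cdot\sigma\le32N^5<N^6$, minimizing $w$ means minimizing $w_1$ first and then $w_2$. The total failure probability is at most $3/8$. The seed length and the space are $O((d+r)\log N)=O(N^{3/4})$.
\end{proof}

\subsection{The Matching Algorithm}

We now prove Part 2 of Theorem~\ref{thm:main}. By adding a common constant, we may assume that the edge weights $\omega(e)$ are nonnegative.

\paragraph{Preprocessing:}
Take the decomposition of Lemma~\ref{lem:dec}. Let $K$ be $b+\lceil\log n\rceil$ plus a sufficiently large constant, and put
\[
\tau=\lceil(\log K)/3\rceil,\qquad N=2^\tau K=O(K^{4/3}).
\]
Pad the tree at the top with empty bags so that its depth is a multiple $h\tau$ of $\tau$. The nodes at height $j\tau$ form \emph{level} $j$. A node $x$ at level $j\ge1$ has $2^\tau$ descendants at level $j-1$, called its \emph{successors}. For each such $x$, give the pairs $(p,v)$, with $p$ a successor of $x$ and $v\in X_p$, distinct indices $i(p,v)\in\{1,\dots,N\}$.

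An edge is \emph{below} a node if its leaf is in the subtree of that node. Let $Y_x$ be the set of vertices that occur in the subtree of $x$ but not in $X_x$. All edges at these vertices are below $x$.

\begin{definition}
For $S\subseteq X_x$, an \emph{$(x,S)$-matching} is a matching of edges below $x$ that covers exactly $S\cup Y_x$. The pair $(x,S)$ is \emph{feasible} if one exists. For such a matching $M$ and a descendant $p$ of $x$, let $S_p(M)$ be the set of vertices of $X_p$ covered by edges of $M$ below $p$. If $x$ is at a positive level, the \emph{trace} of $M$ is the vector in $\{0,1\}^N$ with ones at the indices $i(p,v)$, for successors $p$ and $v\in S_p(M)$.
\end{definition}

The part of $M$ below a successor $p$ is a $(p,S_p(M))$-matching, and it can be replaced by any other. So the minimum weight $(x,S)$-matchings are obtained by choosing one of their traces, and then choosing a minimum weight part below each successor independently. Let $\Sigma(x,S)$ be the set of these traces.

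\begin{claim}\label{clm:list}
There is a map, computable in space $O(K)$, from strings $\rho$ of length $O(K)$ to lists $w_1,\dots,w_q\in\{0,\dots,K^{O(1)}\}^N$ with $q=O(K)$, such that some $\rho$ is \emph{good}: for every feasible $(x,S)$ at a positive level, some $w_a$ has a unique maximizer on $\Sigma(x,S)$.
\end{claim}

\begin{proof}
Fix $(x,S)$. Start with the graph on $S\cup Y_x$ formed by the edges below $x$ that lie within this set. Add $N$ disjoint marked edges on new vertices, one for each index. For each pair $(p,v)$ with $v\in S\cup Y_x$, let $v'v''$ be its marked edge. Add the edge $vv'$, and move the ends at $v$ of all edges below $p$ to $v''$. New edges have weight $0$.

The perfect matchings of this graph correspond, with the same weights, to the $(x,S)$-matchings. The edge $v'v''$ is used exactly when $v\notin S_p(M)$, and the remaining marked edges are always used. So patterns are the complements of traces. By Lemma~\ref{lem:iso}, at least half of the seeds of length $O(N^{3/4})=O(K)$ give a unique maximizer on $\Sigma(x,S)$. There are only $n^{O(1)}2^b=2^{O(K)}$ pairs $(x,S)$. Lemma~\ref{lem:hit} with $\ell=O(K)$ and a union bound finish the proof.
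\end{proof}

\paragraph{The substitution:}
Different nodes may need different members of the list, so we combine all of them by Lagrange interpolation, a standard device in identity testing. Let $\F$ have characteristic $2$ and sufficiently large polynomial size. Fix distinct $\gamma_1,\dots,\gamma_q\in\F$. Let $L_a$ be the polynomial of degree less than $q$ that is $1$ at $\gamma_a$ and $0$ at the other points. Put
\[
\xi_i(z_1,z_2)=\sum_{a=1}^qL_a(z_1)\,z_2^{w_a(i)}\qquad(1\le i\le N).
\]
Choose an integer $\kappa=K^{O(1)}$, independent of $\rho$ and $\F$, that exceeds $2^\tau$ and exceeds $N$ times the degree of every $\xi_i$. For a successor $p$ of a node at level $j$, and $v\in X_p$, define
\[
\eta_{p,v}(z)=\xi_{i(p,v)}\bigl(z^{\kappa^{3j-2}},z^{\kappa^{3j-1}}\bigr).
\]
For $x$ at level $j$, let
\[
\Phi_{x,S}(z)=\sum_M\ \prod_p\ \prod_{v\in S_p(M)}\eta_{p,v}(z).
\]
Here $M$ ranges over the minimum weight $(x,S)$-matchings, and $p$ over the descendants of $x$ at levels $0,\dots,j-1$.

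\begin{claim}\label{clm:nonzero}
If $\rho$ is good, $x$ is at level $j$ and $(x,S)$ is feasible, then $\Phi_{x,S}$ is nonzero and has degree less than $\kappa^{3j}$.
\end{claim}

\begin{proof}
A leaf has at most one edge, so $\Phi_{x,S}=1$ for $j=0$. Let $j\ge1$. A trace $\sigma$ specifies a set $S_p(\sigma)$ for each successor $p$. Consider
\[
\Psi(z,z_1,z_2)=\sum_{\sigma\in\Sigma(x,S)}\ \prod_{i=1}^N\xi_i(z_1,z_2)^{\sigma_i}\prod_{p\text{ successor of }x}\Phi_{p,S_p(\sigma)}(z).
\]
Take $w_a$ with a unique maximizer $\sigma$. At $z_1=\gamma_a$, the coefficient of $z_2^{w_a\cdot\sigma}$ is $\prod_p\Phi_{p,S_p(\sigma)}$, which is nonzero by induction. So $\Psi\ne0$.

The degree of $\Psi$ is less than $2^\tau\kappa^{3j-3}<\kappa^{3j-2}$ in $z$, and less than $\kappa$ in each of $z_1,z_2$. Hence the substitution $z_1=z^{\kappa^{3j-2}}$, $z_2=z^{\kappa^{3j-1}}$ sends its monomials to distinct powers of $z$, with exponents less than $\kappa^{3j}$. The result of this substitution is $\Phi_{x,S}$.
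\end{proof}

Since $h=O(1+\log n/\log K)$, we have $\kappa^{3h}=n^{O(1)}$. We take $|\F|>\kappa^{3h}$.

\paragraph{Computing the minimum weight:}
In the Tutte matrix of $G$, set
\[
x_e=y^{\omega(e)}\prod_p\ \prod_{v\in e\cap X_p}\eta_{p,v}(z),
\]
where $p$ ranges over the nodes at levels $0,\dots,h-1$ that have $e$ below them. The perfect matchings of $G$ are the $(\mathrm{root},\emptyset)$-matchings. If there is none, the determinant is zero. Otherwise, let $\omega^*$ be the minimum weight. For every $\rho$, no power of $y$ below $y^{2\omega^*}$ occurs in the determinant, and the coefficient of $y^{2\omega^*}$ is $\Phi_{\mathrm{root},\emptyset}(z)^2$. For a good $\rho$, Claim~\ref{clm:nonzero} shows that this coefficient is nonzero at some $z\in\F$.

The algorithm tries every $\rho$ and every $z\in\F$. For each choice, it computes the coefficients of the determinant as a polynomial in $y$, using Lemma~\ref{lem:det} and \eqref{eq:interp}. The degree in $y$ is polynomial because the weights are in unary. It outputs half of the least exponent that ever has a nonzero coefficient. If there is no such exponent, it reports that $G$ has no perfect matching. Storing $\rho$ and computing a matrix entry take space $O(K)$. So the total is $O(k\log^{(c)}n+\log n)$.

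\paragraph{Finding the matching:}
Let $\mathrm{opt}(x,S)$ be the minimum weight of an $(x,S)$-matching, or $\infty$ if there is none. The algorithm above computes it for any node $x$, since it is a perfect matching problem in a subgraph of $G$. Assume that $G$ has a perfect matching. We give each node a set, starting with $\emptyset$ at the root. If $x$ has set $S$, its children $x_1,x_2$ get the lexicographically first disjoint sets $S_1\subseteq X_{x_1}$ and $S_2\subseteq X_{x_2}$ with
\[
S_1\cup S_2=S\cup\bigl((X_{x_1}\cup X_{x_2})\setminus X_x\bigr),
\qquad
\mathrm{opt}(x_1,S_1)+\mathrm{opt}(x_2,S_2)=\mathrm{opt}(x,S).
\]
For disjoint sets, the first condition says exactly that an $(x_1,S_1)$-matching and an $(x_2,S_2)$-matching combine into an $(x,S)$-matching. So such sets exist, and the sets at the leaves describe one minimum weight perfect matching.

To decide whether an edge belongs to it, walk from the root to the leaf of the edge, keeping only the current node and its set. A subset of a bag takes $b$ bits, so this adds $O(k+\log n)$ space. This completes the proof of Theorem~\ref{thm:main}.\qed

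\end{document}
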